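\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jint}{\int_0^{\xi\infty}}
\newcommand{\dq}{\,{\rm d}_q s}

\title{$q$-Euler Transformation and $q$-Painlev\'e Equation:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sasaki, Takagi and Takemura used the $q$-middle convolution to find an integral transformation of the linear system attached to the $q$-Painlev\'e VI equation. We prove their theorem, with the same integrals and the same matrices, without the $q$-middle convolution. We write the system as two scalar relations and apply one Jackson integral to each. We also recover the action on the parameters and the transformation of the $q$-Heun equation.
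\end{abstract}

\section{Introduction}

Katz's middle convolution \cite{Katz}, in the matrix form of Dettweiler and Reiter \cite{DR}, describes the effect of Euler's integral transformation on a Fuchsian system. It has two stages: the system is enlarged, and a quotient of the enlarged system is taken. For the linear system of the sixth Painlev\'e equation, it yields a Weyl group symmetry \cite{Fil} and an integral transformation of Heun's equation \cite{TakMH}.

Sakai and Yamaguchi \cite{SY} carried both stages over to the systems
\begin{gather*}
Y(qx)=\bigg(B_\infty+\sum_{i=1}^{r}\frac{B_i}{1-x/t_i}\bigg)Y(x).
\end{gather*}
Euler's integral is then replaced by a Jackson integral with the kernel
\begin{gather}\label{eq:P}
P_\lambda(x,s)=\frac{(q^{\lambda+1}s/x;q)_\infty}{(qs/x;q)_\infty},\qquad (a;q)_\infty=\prod_{j\ge0}(1-aq^j).
\end{gather}
Sasaki, Takagi and Takemura \cite{STT} applied this theory to the $2\times2$ system from which Jimbo and Sakai \cite{JS} had derived the $q$-Painlev\'e VI equation. Their main result \cite[Theorem~3.1]{STT} gives two explicit Jackson integrals that send solutions of this system to solutions of a second explicit system of the same type. The proof applies the theorem of Sakai and Yamaguchi to obtain a $6\times 6$ system, finds a four-dimensional invariant subspace, and conjugates by a $6\times6$ matrix. The integrals are then read off from identities for the entries of the inverse matrix.

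The general theory has since been reworked by Arai and Takemura \cite{AT1,AT2}, by Nobukawa \cite{Nob}, and by Adachi and Nobukawa \cite{AN}. These constructions also pass through an enlarged system and a quotient. Takemura \cite{TakK} avoided both by a kernel function identity. His result concerns the $q$-Heun equation and its variants, which have no apparent singularity, and we know of no such treatment of the Jimbo--Sakai system.

In this paper we prove the theorem of \cite{STT} using only scalar functions and $2\times2$ matrices. Let $T$ be the shift $x\mapsto qx$ and put $\ell=q^\lambda$. The Jackson integral $\cJ$ with kernel $P_\lambda(x,s)/s$ satisfies
\begin{gather}\label{eq:rule}
\cJ T=T\cJ,\qquad (T-\ell)\,\cJ\,x=x\,(T-1)\,\cJ .
\end{gather}
Our main observation is that the first component $f$ of a solution and one auxiliary function $v$ satisfy
\begin{gather*}
(x-y)v=x(T-\rho)f,\\
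y(T-\ell)x(T-k)f-t_1t_2(T-1)(T-\theta)f+(d(y)T-m)v=0,
\end{gather*}
where $y$, $\rho$, $k$, $t_1t_2$, $\theta$, $d(y)$ and $m$ are constants. By equation~\eqref{eq:rule}, these two relations become a first-order system for $(T-1)\cJ f$ and $\cJ v$. A constant triangular change of basis turns it into the system of \cite{STT}. The proof quotes no result from \cite{STT} or \cite{SY}.

Several ingredients are known. Commutation rules equivalent to equation~\eqref{eq:rule} underlie \cite{SY} and are stated in \cite[Section~3]{Nob}. Letting Euler's transformation act on scalar operators is the method of Oshima \cite{Osh}; for the sixth Painlev\'e equation see \cite{KS,NY}. Weyl group reflections act on quantum curves by exchanging linear factors such as $T-\ell$ and $T-1$ \cite{MY}. The function $v$ is, up to normalization, the one produced by the second Lax operator in \cite{KNY}. What we add is the above form of the system and the resulting proof.

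The sections are arranged as follows. Section~\ref{sec:Euler} establishes equation~\eqref{eq:rule}. Section~\ref{sec:main} contains the proof of the main theorem, Theorem~\ref{thm:main}. In Section~\ref{sec:par} we compute the new parameters. Section~\ref{sec:Heun} treats the second-order equations, including the $q$-Heun equation, and Section~\ref{sec:CR} closes with some remarks.

\section{$q$-Euler transformation}\label{sec:Euler}

Let $0<|q|<1$, $\xi\neq0$ and $\Lambda=\xi q^{\mathbb Z}$. The Jackson integral is
\begin{gather*}
\jint f(s)\dq=(1-q)\sum_{s\in\Lambda}sf(s).
\end{gather*}
The transformed functions will be defined on a set $X\subset\mathbb C^\times\setminus\Lambda$ with $qX=X$. We take $X$ to avoid the finitely many poles of the coefficients of the equations considered. We write $Tf(x)=f(qx)$, and $x$ also denotes multiplication by the variable, on $\Lambda$ as well as on $X$. Operators act on everything to their right, so that $(T-\ell)xf=qxf(qx)-\ell xf(x)$. With $\ell=q^\lambda$, equation~\eqref{eq:P} gives
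\begin{gather}\label{eq:Pshift}
P_\lambda(qx,s)=P_\lambda(x,s/q)=\bigg(1+(\ell-1)\frac{s}{s-x}\bigg)P_\lambda(x,s).
\end{gather}

\begin{Definition}
A function $f$ on $\Lambda$ is \emph{summable} if $\sum_{s\in\Lambda}|f(s)P_\lambda(x,s)|<\infty$ for every $x\in X$. For such a function we set
\begin{gather*}
\cJ f(x)=\jint\frac{f(s)}{s}P_\lambda(x,s)\dq,\qquad
\cI f(x)=\jint\frac{f(s)}{s-x}P_\lambda(x,s)\dq.
\end{gather*}
\end{Definition}

Summable functions form a vector space, which is stable under $T^{\pm1}$ by the first equality in equation~\eqref{eq:Pshift}. It is also stable under multiplication by functions bounded on $\Lambda$, such as $1/(s-c)$ and $s/(s-c)$ for $c\notin\Lambda\cup\{0\}$. In particular $\cI f$ converges absolutely.

\begin{Proposition}\label{prop:rule}
If $f$ is summable, then
\begin{gather}\label{eq:r1}
\cI Tf=T\cI f,\qquad \cJ Tf=T\cJ f,\qquad (T-1)\cJ f=(\ell-1)\cI f.
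\end{gather}
If $xf$ is summable too, then
\begin{gather}\label{eq:r2}
\cI xf=x\cI f+\cJ xf,\qquad (T-\ell)\cJ xf=(\ell-1)x\cI f=x(T-1)\cJ f.
\end{gather}
\end{Proposition}

\begin{proof}
The functions $P_\lambda(x,s)$ and $s/(s-x)$ depend only on $s/x$. Hence replacing $s$ by $s/q$ in the sums gives the first two identities. The third follows from equation~\eqref{eq:Pshift}, and the fourth from $s/(s-x)=x/(s-x)+1$. The third identity for $xf$ and the fourth give $(T-\ell)\cJ xf=(\ell-1)(\cI xf-\cJ xf)=(\ell-1)x\cI f$.
\end{proof}

The results of \cite{STT} are stated ``formally''. As explained in \cite[Section~2]{STT}, this means that the Jackson integrals of the $q$-convolution are assumed to converge absolutely and to satisfy the enlarged system. One of those integrals is $\cJ Y$, so the convention includes the summability of the components of the solution $Y$. This is the only analytic assumption that we make.

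\section{Jimbo--Sakai system and its integral transformation}\label{sec:main}

Let $t$, $a_i$, $\chi_i$, $\theta_i$, $w$, $y$, $z$ be non-zero parameters, and put
\begin{gather*}
t_1=ta_1,\qquad t_2=ta_2,\qquad d(x)=(x-t_1)(x-t_2),\qquad n(x)=(x-a_3)(x-a_4).
\end{gather*}
The Jimbo--Sakai matrix $A(x)=(a_{ij}(x))$ is a $2\times2$ quadratic polynomial in $x$ with leading coefficient $\operatorname{diag}(\chi_1,\chi_2)$. The eigenvalues of $A(0)$ are $t\theta_1$ and $t\theta_2$, and
\begin{gather*}
\det A(x)=\chi_1\chi_2d(x)n(x),\qquad a_{12}(x)=\chi_2w(x-y),\\
a_{11}(y)=\frac{d(y)}{qz},\qquad a_{22}(y)=q\chi_1\chi_2z\,n(y).
\end{gather*}
We need only these defining properties, and not the explicit entries. The system studied in \cite{STT} is
\begin{gather}\label{eq:B}
Y(qx)=B(x)Y(x),\qquad B(x)=\frac{A(x)}{c_0d(x)},\qquad c_0=\frac{\theta_1}{ta_1a_2},\qquad Y=\begin{pmatrix}y_1\\y_2\end{pmatrix};
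\end{gather}
the matrices $B_\infty$, $B_1$, $B_2$ of \cite[Theorem~3.1]{STT} are the coefficients of the partial fraction expansion of $B(x)$. We assume that $y,t_1,t_2\notin\Lambda$, so that the integrands in \cite{STT} have no poles on $\Lambda$. We use the abbreviations
\begin{gather}\label{eq:dict}
k=\frac{\chi_1}{c_0},\qquad \ell=q^\lambda=\frac{\chi_2}{c_0},\qquad \theta=\frac{\theta_2}{\theta_1},\qquad \rho=\frac1{qc_0z},\qquad m=\frac{k\ell\,n(y)}{\rho}.
\end{gather}
The second one fixes $\lambda$. The matrix $B(0)$ has the eigenvalues $1$ and $\theta$, and its determinant gives
\begin{gather}\label{eq:Fuchs}
k\ell a_3a_4=\theta t_1t_2.
\end{gather}

We first eliminate $y_2$. The next proposition applies to equation~\eqref{eq:B} with $\omega=\ell w$ and $(\vartheta_1,\vartheta_2)=(1,\theta)$. We allow arbitrary eigenvalues because we shall also apply it to the transformed system.

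\begin{Proposition}\label{prop:scalar}
Let $B(x)=(b_{ij}(x))=(p_{ij}(x))/d(x)$, where the $p_{ij}$ are polynomials with
\begin{gather*}
p_{11}=kx^2+\cdots,\qquad p_{22}=\ell x^2+\cdots,\qquad p_{12}=\omega(x-y),\qquad p_{11}(y)=\rho d(y),\qquad p_{22}(y)=m.
\end{gather*}
Suppose that $\det B=k\ell n/d$, that $\rho m=k\ell n(y)$, and that $B(0)$ has the eigenvalues $\vartheta_1$, $\vartheta_2$. If $TY=BY$, then $f=y_1$ satisfies
\begin{gather}\label{eq:scalar}
y(T-\ell)x(T-k)f-t_1t_2(T-\vartheta_1)(T-\vartheta_2)f+(d(y)T-m)v=0,\qquad v=\frac{x(T-\rho)f}{x-y},
\end{gather}
and
\begin{gather}\label{eq:y2}
\omega y\,y_2=yx(T-k)f-t_1t_2(T-b_{11}(0))f+d(y)v.
\end{gather}
\end{Proposition}

\begin{proof}
The first rows of $TY=BY$ and of $(\operatorname{adj}B)TY=(\det B)Y$ are
\begin{gather}\label{eq:rows}
\omega(x-y)y_2=d\,Tf-p_{11}f,\qquad \omega(x-y)Ty_2=p_{22}Tf-k\ell nf.
\end{gather}
We multiply both by $y/(x-y)$ and use the identity
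\begin{gather}\label{eq:div}
\frac{y\,p(x)}{x-y}=cxy-p(0)+\frac{x\,p(y)}{x-y},
\end{gather}
valid for every quadratic polynomial $p(x)=cx^2+\cdots$. The first relation becomes equation~\eqref{eq:y2}. Since $k\ell n(0)=t_1t_2\vartheta_1\vartheta_2$, the second becomes
\begin{gather*}
\omega y\,Ty_2=\ell yx(T-k)f-t_1t_2(b_{22}(0)T-\vartheta_1\vartheta_2)f+mv.
\end{gather*}
Apply $T$ to equation~\eqref{eq:y2}, subtract the last equation, and use $b_{11}(0)+b_{22}(0)=\vartheta_1+\vartheta_2$.
\end{proof}

If $y_1$ and $y_2$ are summable, then so is $v$, and equation~\eqref{eq:y2} shows that $x(T-k)f$ is summable. Hence every summable solution of equation~\eqref{eq:B} satisfies the hypotheses of the following proposition.

\begin{Proposition}\label{prop:pencil}
Let $f$ satisfy equation~\eqref{eq:scalar} with $(\vartheta_1,\vartheta_2)=(1,\theta)$, and let $f$ and $x(T-k)f$ be summable. Put $\phi=(T-1)\cJ f=(\ell-1)\cI f$ and $\psi=\cJ v$. Then $Z={}^t(\phi,\psi)$ satisfies $M(x)Z(qx)=N(x)Z(x)$, where
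\begin{gather*}
M(x)=\begin{pmatrix}-x&x-y\\ xy-t_1t_2&d(y)\end{pmatrix},\qquad
N(x)=\begin{pmatrix}-\rho x&x-\ell y\\ kxy-\theta t_1t_2&m\end{pmatrix}.
\end{gather*}
\end{Proposition}

\begin{proof}
The functions $u=(T-\rho)f/(x-y)$ and $v=xu$ are summable, and $yu=v-(T-\rho)f$. Proposition~\ref{prop:rule} gives
\begin{gather*}
y(T-\ell)\psi=x(T-1)\cJ(yu)=x(T-1)\psi-x(T-\rho)\phi,
\end{gather*}
which is the first row. Next we apply $\cJ$ to equation~\eqref{eq:scalar}. By equation~\eqref{eq:r2} for the function $(T-k)f$, we get
\begin{gather*}
xy(T-k)\phi-t_1t_2(T-\theta)\phi+(d(y)T-m)\psi=0,
\end{gather*}
which is the second row.
\end{proof}

The transformation is now established, and it remains to write it in the basis of \cite{STT}. Equation~\eqref{eq:div} gives $\det M(x)=-y\,d(x)$, so that
\begin{gather}\label{eq:G}
Z(qx)=G(x)Z(x),\qquad G(x)=\frac{-1}{y\,d(x)}\begin{pmatrix}d(y)&y-x\\ t_1t_2-xy&-x\end{pmatrix}N(x).
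\end{gather}
Letting $x\to\infty$, we find
\begin{gather}\label{eq:Ginf}
G_\infty=G(\infty)=\begin{pmatrix}k&0\\k-\rho&1\end{pmatrix}.
\end{gather}
For the rest of this section we assume $a_1\ne a_2$ and $k\neq1$, as the formulas of \cite{STT} require. Then $G(x)=G_\infty+\sum_{i=1}^2G_i/(1-x/t_i)$. At $x=t_1$ the explicit matrix in equation~\eqref{eq:G} is the product of the column ${}^t(y-t_1,-t_1)$ and the row $(y-t_2,1)$. Therefore
\begin{gather*}
G_1=\frac{1}{yt_1(t_1-t_2)}\begin{pmatrix}y-t_1\\-t_1\end{pmatrix}\begin{pmatrix}r_1&r_2\end{pmatrix},\\
r_1=t_1\{ky-\theta t_2-\rho(y-t_2)\},\qquad r_2=m-(y-t_2)(\ell y-t_1).
\end{gather*}
We diagonalize $G_\infty$ by setting
\begin{gather*}
S=\begin{pmatrix}k-1&0\\k-\rho&\rho\end{pmatrix},\qquad
\overline Y=\begin{pmatrix}\check y_1\\ \check y_2\end{pmatrix}=CS^{-1}Z,\qquad C=\frac{t}{qwyz\chi_2},\qquad \overline F_j=S^{-1}G_jS
\end{gather*}
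for $j=\infty,1,2$. Then $\overline F_\infty=\operatorname{diag}(k,1)$. The matrices $M$, $N$, $S$ are symmetric in $a_1$ and $a_2$, so $\overline F_2$ is obtained from $\overline F_1$ by exchanging these parameters. Moreover
\begin{gather}\label{eq:F1}
\overline F_1=\frac{\rho}{(k-1)yt_1(t_1-t_2)}\begin{pmatrix}y-t_1\\ y-t_1-(ky-t_1)/\rho\end{pmatrix}\begin{pmatrix}r_0&r_2\end{pmatrix},
\end{gather}
where $r_0=\{(k-1)r_1+(k-\rho)r_2\}/\rho$. Substituting $m=k\ell n(y)/\rho$, collecting powers of $1/\rho$ and using equation~\eqref{eq:Fuchs}, we obtain
\begin{gather*}
r_0=\frac{k^2\ell\,n(y)}{\rho^2}-\frac{k}{\rho}\big\{2\ell y^2-(kt_1+\ell t_2+\ell a_3+\ell a_4)y+t_1t_2(1+\theta)\big\}+(y-t_2)(\ell y-kt_1).
\end{gather*}

Finally we express $\overline Y$ through $y_1$. Replacing $s$ by $s/q$ in the term containing $y_1(qs)$ and using equation~\eqref{eq:Pshift}, we have
\begin{align*}
\psi&=\jint\frac{y_1(qs)-\rho y_1(s)}{s-y}P_\lambda(x,s)\dq\\
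&=\jint\bigg\{\frac1{s-qy}-\frac{\rho}{s-y}-\bigg(1+\frac{qy}{s-qy}\bigg)\frac{\ell-1}{x-s}\bigg\}y_1(s)P_\lambda(x,s)\dq.
\end{align*}
Since $\check y_1=C\phi/(k-1)$ and $\check y_2=(C/\rho)\{\psi-(k-\rho)\phi/(k-1)\}$, it follows that
\begin{align}
\check y_1&=C\,\frac{\ell-1}{k-1}\,\cI y_1,\nonumber\\
\check y_2&=\frac C\rho\jint\bigg\{\frac1{s-qy}-\frac{\rho}{s-y}+\bigg(\frac{1-\rho}{k-1}-\frac{qy}{s-qy}\bigg)\frac{\ell-1}{x-s}\bigg\}y_1(s)P_\lambda(x,s)\dq.\label{eq:ints}
\end{align}
Returning to the original parameters, we arrive at the main theorem.

\begin{Theorem}[{\cite[Theorem~3.1]{STT}}]\label{thm:main}
Let $q^\lambda=\chi_2ta_1a_2/\theta_1$, and let $Y$ be a solution of equation~\eqref{eq:B} with summable components. Define $\overline Y={}^t(\check y_1,\check y_2)$ by
\begin{align*}
\check y_1(x)&=\frac{t(\chi_2ta_1a_2-\theta_1)}{qwyz\chi_2(\chi_1ta_1a_2-\theta_1)}\jint\frac{y_1(s)}{s-x}P_\lambda(x,s)\dq,\\
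\check y_2(x)&=\frac{1}{qwyz\chi_2a_1a_2}\jint\bigg\{\frac{qz\theta_1}{s-qy}-\frac{ta_1a_2}{s-y}\\
&\qquad+\bigg(\frac{qz\theta_1-ta_1a_2}{\chi_1ta_1a_2-\theta_1}-\frac{q^2yz}{s-qy}\bigg)\frac{\chi_2ta_1a_2-\theta_1}{x-s}\bigg\}y_1(s)P_\lambda(x,s)\dq.
\end{align*}
These integrals converge absolutely, and
\begin{gather*}
\overline Y(qx)=\overline F(x)\overline Y(x),\qquad \overline F(x)=\overline F_\infty+\frac{\overline F_1}{1-x/(ta_1)}+\frac{\overline F_2}{1-x/(ta_2)}.
\end{gather*}
Here $\overline F_\infty=\operatorname{diag}(\chi_1ta_1a_2/\theta_1,1)$, $\overline F_2=\overline F_1|_{a_1\leftrightarrow a_2}$, and
\begin{align*}
\overline F_1&=\frac{a_1}{qyz\theta_1(a_1-a_2)(\theta_1-\chi_1ta_1a_2)}\begin{pmatrix}-a_2(y-ta_1)\\ f_3^{[1]}\end{pmatrix}\begin{pmatrix}a_2f_1^{[1]}&f_2^{[1]}\end{pmatrix},\\
f_1^{[1]}&=q^2\chi_1^2\chi_2\,n(y)z^2+(y-ta_2)(\chi_2y-\chi_1ta_1)\\
&\qquad-q\chi_1\big\{2\chi_2y^2-(\chi_1ta_1+\chi_2ta_2+\chi_2a_3+\chi_2a_4)y+t(\theta_1+\theta_2)\big\}z,\\
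f_2^{[1]}&=q\chi_1\chi_2a_2\,n(y)z-(y-ta_2)(a_2\chi_2y-\theta_1),\\
f_3^{[1]}&=q(a_2\chi_1y-\theta_1)z-a_2(y-ta_1).
\end{align*}
\end{Theorem}

\begin{proof}
Only the substitution of equation~\eqref{eq:dict} is left. The relations
\begin{gather*}
\frac{ta_1a_2}{\rho}=qz\theta_1,\qquad \theta_1(k-1)=\chi_1ta_1a_2-\theta_1,\qquad \theta_1(\ell-1)=\chi_2ta_1a_2-\theta_1
\end{gather*}
turn equation~\eqref{eq:ints} into the stated integrals. From $k/\rho=q\chi_1z$ and $c_0t_1a_2=\theta_1$ we get, term by term,
\begin{gather*}
f_1^{[1]}=c_0r_0,\qquad f_2^{[1]}=c_0a_2r_2,\qquad f_3^{[1]}=-a_2\{y-t_1-(ky-t_1)/\rho\}.
\end{gather*}
Thus the stated product of a column and a row is $-c_0a_2^2$ times the product in equation~\eqref{eq:F1}. The scalar factors agree because
\begin{gather*}
\frac{\rho}{c_0a_2^2(1-k)yt_1(t_1-t_2)}=\frac{a_1}{qyz\theta_1^2(a_1-a_2)(1-k)}.\qedhere
\end{gather*}
\end{proof}

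\section{Transformation of the parameters}\label{sec:par}

The parameters of the new system can be read from $M$ and $N$. Assume $d(y)\ne0$ and put
\begin{gather}\label{eq:tilde}
\sigma=\frac{m}{d(y)},\qquad \widetilde y=y\,\frac{\sigma-\ell}{\sigma-1},\qquad \widetilde n(x)=(x-\ell a_3)(x-\ell a_4),\qquad \widetilde\rho=\frac{k\,\widetilde n(\widetilde y)}{\sigma\,d(\widetilde y)}.
\end{gather}
In this section we suppose that $\sigma\ne0,1,\ell$ and $d(\widetilde y)\widetilde n(\widetilde y)\neq0$, so that $\widetilde y$ and $\widetilde\rho$ are finite and non-zero.

\begin{Proposition}\label{prop:par}
The matrix $G(x)$ satisfies the hypotheses of Proposition~$\ref{prop:scalar}$, with the data
\begin{gather}\label{eq:map}
(k,\ell;\ \vartheta_1,\vartheta_2;\ n;\ y,\rho,m)\quad\text{replaced by}\quad (k,1;\ \ell,\theta;\ \widetilde n;\ \widetilde y,\widetilde\rho,\sigma d(\widetilde y)).
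\end{gather}
\end{Proposition}

\begin{proof}
By equations~\eqref{eq:G} and \eqref{eq:Ginf}, the matrix $d(x)G(x)$ is a quadratic polynomial with leading coefficient $G_\infty$, and its $(1,2)$-entry is $(m-d(y))(x-\widetilde y)/y$. Equation~\eqref{eq:Fuchs} and $\rho m=k\ell n(y)$ give
\begin{gather*}
\det N(x)=-k\{\ell n(y)x+(x-\ell y)(xy-\ell a_3a_4)\}=-ky\,\widetilde n(x),
\end{gather*}
so $\det G=k\widetilde n/d$. The eigenvalues of $G(0)$ are the roots of
\begin{gather*}
\det(N(0)-\tau M(0))=-yt_1t_2(\tau-\ell)(\tau-\theta).
\end{gather*}
At $x=\widetilde y$ the second column of $N$ is $\sigma$ times that of $M$. Hence the triangular matrix $G(\widetilde y)$ has the $(2,2)$-entry $\sigma$, and its $(1,1)$-entry is $\det G(\widetilde y)/\sigma=\widetilde\rho$.
\end{proof}

Conjugation by the lower triangular matrix $S$ does not change these data. Consequently $\chi_2d(x)\overline F(x)$ is a Jimbo--Sakai matrix with the same $t$, $a_1$, $a_2$, $\chi_2$, and with
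\begin{gather}
\chi_1\to\ell\chi_1,\qquad (a_3,a_4)\to(\ell a_3,\ell a_4),\qquad (\theta_1,\theta_2)\to(\ell\theta_2,\ell^2\theta_1),\nonumber\\
y\to\widetilde y,\qquad z\to\frac1{q\chi_2\widetilde\rho}=z\,\frac{n(y)}{d(y)}\,\frac{d(\widetilde y)}{\widetilde n(\widetilde y)}.\label{eq:JSmap}
\end{gather}
This is the map which \cite[Proposition~4.1]{STT} identifies with the element $s_5s_2s_1s_0s_2s_3s_2s_0s_1s_2$ of $W\big(D_5^{(1)}\big)$. That identification is a calculation in the Weyl group, which we neither use nor repeat.

\section{Second-order equations and $q$-Heun equation}\label{sec:Heun}

We now let $\cI$ act on single equations. It exchanges the factors $T-\ell$ and $T-1$ in the following way.

\begin{Proposition}\label{prop:swap}
Let $f$ be summable.
\begin{enumerate}
\item[$(i)$] If $xf$ is summable, then $\cI(T-\ell)xf=(T-1)x\cI f$.
\item[$(ii)$] If $x^{-1}(T-1)f$ is summable, then $\cI x^{-1}(T-1)f=x^{-1}(T-\ell)\cI f$.
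\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:rule}, we have
\begin{gather*}
\cI(T-\ell)xf=(T-\ell)x\cI f+(T-\ell)\cJ xf=(T-\ell)x\cI f+(\ell-1)x\cI f,\\
x\cI x^{-1}(T-1)f=\cI(T-1)f-\cJ(T-1)f=(T-1)\cI f-(\ell-1)\cI f.\qedhere
\end{gather*}
\end{proof}

Equation~\eqref{eq:scalar} results from eliminating $y_2$ in equation~\eqref{eq:rows}. Up to a constant factor and the shift $x\mapsto qx$, it is therefore the second-order equation for the first component given in \cite[Proposition~5.1]{STT}. So the next statement is \cite[Theorem~5.2]{STT}.

\begin{Theorem}
Let $f$ be as in Proposition~$\ref{prop:pencil}$, and keep the assumptions on the parameters made in Section~$\ref{sec:par}$. Then $\cI f$ satisfies equation~\eqref{eq:scalar} with the data changed as in equation~\eqref{eq:map}.
\end{Theorem}

\begin{proof}
If $\ell\neq1$, then $\cI f=\phi/(\ell-1)$, and we apply Propositions~\ref{prop:par} and~\ref{prop:scalar} to $TZ=GZ$.

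If $\ell=1$, the data do not change, $\phi=0$, and $\psi$ is constant. The second row in Proposition~\ref{prop:pencil} gives $(d(y)-m)\psi=0$, so $\cJ v=0$ and $\cI v=x\cI u$. Together with $y\cI u=\cI v-(T-\rho)\cI f$, this yields $\cI v=x(T-\rho)\cI f/(x-y)$. Now apply $\cI$ to equation~\eqref{eq:scalar} and use Proposition~\ref{prop:swap}$(i)$.
\end{proof}

For the $q$-Heun equation no specialization of $y$ and $z$ is necessary. We write it as
\begin{gather}
\big(x-h_1q^{1/2}\big)\big(x-h_2q^{1/2}\big)g(x/q)+l_3l_4\big(x-l_1q^{-1/2}\big)\big(x-l_2q^{-1/2}\big)g(qx)\nonumber\\
\qquad{}-\big\{(l_3+l_4)x^2+l_3l_4Ex+(l_1l_2l_3l_4h_1h_2)^{1/2}\big(h_3^{1/2}+h_3^{-1/2}\big)\big\}g(x)=0,\label{eq:Heun}
\end{gather}
where the $h_i$ and $l_i$ are non-zero. The following statement is \cite[Theorem~5.4]{STT}, with the square roots made explicit.

\begin{Theorem}\label{thm:Heun}
Suppose that $l_1l_2l_3l_4=h_1h_2h_3q^2$, and take $(l_1l_2l_3l_4h_1h_2)^{1/2}=qh_1h_2h_3^{1/2}$. Let $q^\lambda=q/l_4$, and let $g$ be a solution of equation~\eqref{eq:Heun} such that $g$ and $x(T-1/l_3)g$ are summable. Then $\cI g$ satisfies equation~\eqref{eq:Heun} with the same $E$ and with the parameters
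\begin{gather*}
(l_1',l_2',l_3',l_4')=(l_1,l_2,l_3,q),\qquad (h_1',h_2',h_3')=\bigg(\frac{qh_1}{l_4},\frac{qh_2}{l_4},\frac{l_4}{qh_3}\bigg),
\end{gather*}
where $(l_1'l_2'l_3'l_4'h_1'h_2')^{1/2}=ql_1l_2l_3(h_3')^{1/2}/l_4$.
\end{Theorem}

\begin{proof}
Put $t_i=l_iq^{-1/2}$ for $i=1,2$, and $k=1/l_3$, $\ell=q/l_4$, $\theta=1/h_3$. The constraint says that $\theta t_1t_2=qh_1h_2/(l_3l_4)$. After division by $l_3l_4x$, equation~\eqref{eq:Heun} reads
\begin{gather*}
q^{-1}(T-\ell)x\big(1-kT^{-1}\big)g-Rg+t_1t_2x^{-1}(T-1)\big(1-\theta T^{-1}\big)g=0,\\
R=(t_1+t_2)T+E+\frac{q^{1/2}(h_1+h_2)}{l_3l_4}T^{-1}.
\end{gather*}
The function $q^{-1}x\big(1-kT^{-1}\big)g=T^{-1}x(T-k)g$ is summable. So the first two terms of the equation are summable, and hence so is the third. Proposition~\ref{prop:swap} now gives
\begin{gather*}
q^{-1}(T-1)x\big(1-kT^{-1}\big)\cI g-R\,\cI g+t_1t_2x^{-1}(T-\ell)\big(1-\theta T^{-1}\big)\cI g=0.
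\end{gather*}
After multiplication by $ql_3x$, the coefficients of $T^{-1}$, $T$ and $1$ are, respectively,
\begin{gather*}
\big(x-\ell h_1q^{1/2}\big)\big(x-\ell h_2q^{1/2}\big),\qquad ql_3(x-t_1)(x-t_2),\\
-\big\{(l_3+q)x^2+ql_3Ex+l_1l_2l_3(\ell+\theta)\big\}.
\end{gather*}
Since $\ell+\theta=\ell(1+h_3')$, these are the coefficients of equation~\eqref{eq:Heun} for the primed parameters.
\end{proof}

\section{Concluding remarks}\label{sec:CR}

We have derived the integral transformation of the Jimbo--Sakai system from the commutation rule \eqref{eq:rule} and the division formula \eqref{eq:div}. The argument also explains the choices of $c_0$ and $\lambda$. The choice of $c_0$ produces the factor $T-1$ in equation~\eqref{eq:scalar}, the choice of $\lambda$ matches the factor $T-\ell$, and the transformation exchanges the two. In the coordinates $(y,\sigma)$, it fixes $\sigma$ and multiplies $y$ by $(\sigma-\ell)/(\sigma-1)$.

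Like \cite{STT}, we have not determined which solutions are summable. Sufficient conditions for convergence are given in \cite{AT1,AT2}, and the boundary terms that can otherwise occur for the $q$-Heun equation are computed in \cite{TakK}. It would be interesting to find forms analogous to equation~\eqref{eq:scalar} for the linear equations of types $E_6^{(1)}$ and $E_7^{(1)}$.

\begin{thebibliography}{99}
\small

\bibitem{AN}
Adachi S., Nobukawa T., $q$-middle Laplace transform and its applications, arXiv:2610.29490.

\bibitem{AT1}
Arai Y., Takemura K., On $q$-middle convolution and $q$-hypergeometric equations, \textit{SIGMA} \textbf{19} (2023), 037, arXiv:2209.02227.

\bibitem{AT2}
Arai Y., Takemura K., Reformulation of $q$-middle convolution and applications, \textit{SIGMA} \textbf{22} (2026), 040, arXiv:2503.11214.

\bibitem{DR}
Dettweiler M., Reiter S., Middle convolution of Fuchsian systems and the construction of rigid differential systems, \textit{J.~Algebra} \textbf{318} (2007), 1--24.

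\bibitem{Fil}
Filipuk G., On the middle convolution and birational symmetries of the sixth Painlev\'e equation, \textit{Kumamoto J. Math.} \textbf{19} (2006), 15--23.

\bibitem{JS}
Jimbo M., Sakai H., A $q$-analog of the sixth Painlev\'e equation, \textit{Lett. Math. Phys.} \textbf{38} (1996), 145--154.

\bibitem{KNY}
Kajiwara K., Noumi M., Yamada Y., Geometric aspects of Painlev\'e equations, \textit{J.~Phys.~A} \textbf{50} (2017), 073001.

\bibitem{Katz}
Katz N.M., Rigid local systems, \textit{Annals of Mathematics Studies}, Vol.~139, Princeton University Press, 1996.

\bibitem{KS}
Kazakov A.Ya., Slavyanov S.Yu., Euler integral symmetries for a deformed Heun equation and symmetries of the Painlev\'e PVI equation, \textit{Theoret. and Math. Phys.} \textbf{155} (2008), 722--733.

\bibitem{MY}
Moriyama S., Yamada Y., Quantum representation of affine Weyl groups and associated quantum curves, \textit{SIGMA} \textbf{17} (2021), 076, arXiv:2104.06661.

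\bibitem{NY}
Nagoya H., Yamada Y., Symmetries of quantum Lax equations for the Painlev\'e equations, arXiv:1206.5963.

\bibitem{Nob}
Nobukawa T., A $3\times3$ linear $q$-difference system with $E_8^{(1)}$-symmetry, arXiv:2601.06070.

\bibitem{Osh}
Oshima T., Fractional calculus of Weyl algebra and Fuchsian differential equations, \textit{MSJ Memoirs}, Vol.~28, Mathematical Society of Japan, 2012.

\bibitem{SY}
Sakai H., Yamaguchi M., Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, \textit{Int. Math. Res. Not.} \textbf{2017} (2017), 1975--2013.

\bibitem{STT}
Sasaki S., Takagi S., Takemura K., $q$-middle convolution and $q$-Painlev\'e equation, \textit{SIGMA} \textbf{18} (2022), 056, arXiv:2201.03960.

\bibitem{TakMH}
Takemura K., Middle convolution and Heun's equation, \textit{SIGMA} \textbf{5} (2009), 040.

\bibitem{TakK}
Takemura K., Kernel function, $q$-integral transformation and $q$-Heun equations, \textit{SIGMA} \textbf{20} (2024), 083, arXiv:2309.09341.

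\end{thebibliography}
\end{document}
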